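\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Net}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DontPrintSemicolon

\title{Convexity Gives a Short Proof that Binary Iterative Hard Thresholding
Is Optimal for 1-Bit Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
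In \emph{1-bit compressed sensing}, a $k$-sparse unit vector in $\R^n$ must be
recovered from the signs of linear measurements. Matsumoto and Mazumdar proved
that normalized \emph{binary iterative hard thresholding (BIHT)} recovers all
such vectors to error $\epsilon$ from $\tilde O(k/\epsilon)$ Gaussian
measurements, which is optimal up to logarithmic factors. Their proof is long,
largely because the BIHT update is discontinuous and so does not pass easily
from a net to the whole sphere.

We give a complete proof in about two pages. The update is a difference of two
subgradients of a multiple of $u\mapsto\|Au\|_1$. By convexity, its component in
any direction is at most a finite difference of this function. The finite
difference is Lipschitz, and one Chernoff bound on one net controls it
uniformly. We obtain the same guarantee for the same algorithm at every
iteration, with failure probability $\rho$, from
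$O\big(\frac k\epsilon\log\frac{en}{k\epsilon}+\frac1\epsilon\log\frac1\rho\big)$
measurements. This also removes a factor of order $\sqrt{\log(1/\epsilon)}$ from
the original theorem.
\end{abstract}

\section{Introduction}

One-bit compressed sensing, introduced by Boufounos and Baraniuk~\cite{BB08},
asks for an approximation of a $k$-sparse unit vector $x\in\R^n$, given a matrix
$A\in\R^{m\times n}$ and the $m$ bits
\[
  b=\sign(Ax).
\]
Jacques, Laska, Boufounos and Baraniuk~\cite{JLBB13} showed that error
$\epsilon$ requires $m=\Omega(k/\epsilon)$. They also showed that, for Gaussian
$A$ with $O(\frac k\epsilon\log\frac n\epsilon)$ rows, every $k$-sparse unit
vector consistent with $b$ is $\epsilon$-close to $x$. As a practical decoder
they proposed binary iterative hard thresholding (BIHT), which alternates a
subgradient step with a projection onto sparse vectors.

Friedlander, Jeong, Plan and Y{\i}lmaz~\cite{FJPY21} obtained an essentially
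optimal dependence on $\epsilon$ for the normalized form of BIHT, through a
property of $A$ that they named the \emph{restricted approximate invertibility
condition} (RAIC). Matsumoto and Mazumdar~\cite{MM24} then obtained the optimal
dependence on $k$ and $\epsilon$ together. Their theorem says that if $m$ is at
least a constant multiple of
\begin{equation}\label{eq:old}
  \frac1\epsilon\Big(k\log\frac{en}{k\epsilon}+\log\frac1\rho\Big)
  \sqrt{\log\frac{2e}{\epsilon}},
\end{equation}
then with probability at least $1-\rho$, for all signals at once, the $t$-th
iterate has error at most $2^{2^{-t}}\epsilon^{1-2^{-t}}$.

Most of the work in \cite{MM24} goes into the RAIC for Gaussian matrices. For
well-separated points of a net, the update is split into three orthogonal
components, whose distributions are studied conditionally on the number of sign
mismatches. Since the sign function is discontinuous, leaving the net takes a
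second argument. It combines the local binary embedding theorem of Oymak and
Recht~\cite{OR15} with a union bound over mismatch patterns, and it is the source
of the square root in \eqref{eq:old}. The closest later proof is that of Chen and
Yuan~\cite{CY24}, who recover the optimality of normalized BIHT within a general
theory of quantized measurements. They merge the two distance regimes, but still
run a covering argument on the discontinuous update itself. The RAIC continues to
be used with the sample size \eqref{eq:old}, for instance in \cite{MM26}.

\subsection{Our Contribution and Techniques}

We give a short proof of the theorem of \cite{MM24}, under a weaker condition on
$m$ (Theorem~\ref{thm:main}). The idea is to remove the discontinuity before any
probability is used. For all real $\alpha,\beta$,
\begin{equation}\label{eq:scalar}
  \sign(\alpha)\,\beta=\sign(\alpha)(\alpha+\beta)-|\alpha|
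  \le|\alpha+\beta|-|\alpha|.
\end{equation}
Summed over the measurements, this bounds the BIHT update in any direction by a
Lipschitz function. We prove concentration for that function, and never for the
update. Passing from a net to the sphere is then a matter of the triangle
inequality.

The proof therefore needs no binary embedding theorem, no count of mismatches or
of sign patterns, no distance regimes and no conditional densities. It quotes only
three textbook facts: the probability that a random hyperplane separates two
points, the size of a net of the sphere, and the norm of a Gaussian matrix.

We keep the overall plan of \cite{FJPY21,MM24}, in which an RAIC implies a
recurrence for the error. The square-root form of the RAIC and the resulting
convergence rate are due to \cite{MM24}. From there we also take the principle
that nearby vectors give small fluctuations because few measurements separate
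them.

\subsection{Other Related Works}

Bounding subgradients by difference quotients is a classical device of convex
analysis \cite[Secs.~23--25]{Roc70}. Niemiro~\cite{Nie92} used it to control
empirical subgradients in convex $M$-estimation. In 1-bit compressed sensing,
Foucart~\cite{Fou17} analyzed a single thresholding step using only the
concentration of $\|Au\|_1$. That bound does not improve as two signals approach
each other, which is what the analysis of later iterations requires.

Continuous substitutes for the sign function appear in the soft Hamming distance
of Plan and Vershynin~\cite{PV14} and in the uniform recovery bounds of Genzel and
Stollenwerk~\cite{GS23}. As Abdalla, Balan and Chen~\cite{ABC26} explain, the
general bound of \cite{GS23} loses a power of the Lipschitz constant of the
substitute. In our argument that constant enters only through a logarithm.

The analysis of \cite{MM24} has been extended to adversarial sign
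flips~\cite{MM24b}, to BIHT without normalization~\cite{MM26}, and to signals that
are not exactly sparse~\cite{CM26}. We do not treat these extensions.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and describes the algorithm.
Section~\ref{sec:main} states the convergence theorem and the RAIC.
Section~\ref{sec:proof} derives the first from the second, and
Section~\ref{sec:outlook} concludes. The RAIC is proved in
Appendix~\ref{app:raic}, using one concentration inequality that is proved in
Appendix~\ref{app:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Definitions}

Throughout, $1\le k\le n$ are integers, $\|\cdot\|$ is the Euclidean norm, and
$\log$ is the natural logarithm. We write $\K_s$ for the set of unit vectors in
$\R^n$ with at most $s$ nonzero entries, and $\theta_{u,v}\in[0,\pi]$ for the
angle between nonzero vectors $u$ and $v$. The function $\sign$ equals $1$ on
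$[0,\infty)$ and $-1$ on $(-\infty,0)$, and acts on vectors entrywise. The map
$\mathcal T_k$ keeps $k$ entries of largest absolute value and sets the others to
zero; ties may be broken in any way. The indicator of an event $E$ is $\ind_E$.
A \emph{$\tau$-net} of a set is a subset that comes within distance $\tau$ of each
of its points. A \emph{Gaussian matrix} has independent $\mathcal N(0,1)$ entries.

\begin{fact}[{\cite[Lemma~3.2]{GW95}}]\label{fact:angle}
If $a\sim\mathcal N(0,I_n)$ and $u,v\neq0$, then
$\Pr(\sign\ip au\ne\sign\ip av)=\theta_{u,v}/\pi$.
\end{fact}

\begin{fact}[{\cite[Cor.~4.2.13]{Ver18}}]\label{fact:net}
For $\tau\in(0,1)$, the unit sphere of $\R^s$ has a $\tau$-net with at most
$(3/\tau)^s$ points.
\end{fact}

\begin{fact}[{\cite[Thm.~II.13]{DS01}}]\label{fact:norm}
For $\alpha>0$, the operator norm of an $m\times n$ Gaussian matrix exceeds
$\sqrt m+\sqrt n+\alpha$ with probability at most $e^{-\alpha^2/2}$.
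\end{fact}

\subsection{1-Bit Compressed Sensing and the BIHT Algorithm}

Algorithm~\ref{alg:biht} is the algorithm analyzed in \cite{MM24}, with the same
step size $\eta=\sqrt{2\pi}$. There the starting point is random; here it may be
any point of $\K_k$.

\begin{algorithm}[ht]
\caption{Normalized BIHT, given $A$ and $b=\sign(Ax)$}\label{alg:biht}
Choose $\hat x^{(0)}\in\K_k$\;
\For{$t=1,2,3,\dots$}{
  $\tilde x^{(t)}\gets\hat x^{(t-1)}
     +\frac{\eta}{2m}A^T\big(b-\sign(A\hat x^{(t-1)})\big)$\;
  $\hat x^{(t)}\gets\mathcal T_k(\tilde x^{(t)})\big/\|\mathcal T_k(\tilde x^{(t)})\|$\;
}
\end{algorithm}

The subgradient step reads
$\tilde x^{(t)}=\hat x^{(t-1)}+h_A(x,\hat x^{(t-1)})$, where
\[
  h_A(x,y)=\frac{\eta}{2m}A^T\big(\sign(Ax)-\sign(Ay)\big).
\]

\section{Main Results and Techniques}\label{sec:main}

\subsection{BIHT Convergence Theorem}

\begin{theorem}\label{thm:main}
Let $\epsilon,\rho\in(0,1)$, and let $A$ be an $m\times n$ Gaussian matrix with
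\begin{equation}\label{eq:m}
  m\ge\frac{625}{\epsilon}\Big(12k\log\frac{8125\,n}{k\epsilon}+\log\frac2\rho\Big).
\end{equation}
With probability at least $1-\rho$, the following holds for all $x\in\K_k$ and all
starting points $\hat x^{(0)}\in\K_k$ simultaneously. The iterates of
Algorithm~\ref{alg:biht} are well defined, and
\[
  \|x-\hat x^{(t)}\|\le2^{2^{-t}}\epsilon^{1-2^{-t}}\qquad\text{for every }t\ge0.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
On the same event, $\limsup_{t\to\infty}\|x-\hat x^{(t)}\|\le\epsilon$, and
$\|x-\hat x^{(t)}\|\le2\epsilon$ as soon as $t\ge\log_2\log_2(2/\epsilon)$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm.~3.1]{MM24}, explicit constants
included. The number of measurements required there is a sum of positive terms.
The first three of them already add up to at least
\[
  \frac B\epsilon\Big(2k\log\frac{12Bn}{k\epsilon}+\log\frac{16}\rho\Big),
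\]
where $B\ge379\cdot32\cdot512>6\cdot10^6$ is the product of the constants called
$b,c,d$ in that paper. This exceeds the right-hand side of \eqref{eq:m}.
\end{remark}

\subsection{Technical Overview}\label{sec:overview}

\subsubsection{The Restricted Approximate Invertibility Condition}

If $h_A(x,y)$ were equal to $x-y$, then BIHT would reach $x$ in one step. The RAIC
says that this is nearly true in all sparse directions.

\begin{theorem}\label{thm:raic}
Let $\delta\in(0,\frac12]$ and $\rho\in(0,1)$, and let $A$ be an $m\times n$
Gaussian matrix with
\begin{equation}\label{eq:m-raic}
  m\ge\frac1\delta\Big(12k\log\frac{13n}{k\delta}+\log\frac2\rho\Big).
\end{equation}
With probability at least $1-\rho$, for all $x,y,w\in\K_{2k}$,
\begin{equation}\label{eq:raic}
  \ip{h_A(x,y)-(x-y)}{w}\le11\sqrt{\delta\|x-y\|}+23\,\delta.
\end{equation}
\end{theorem}

We test against sparse directions $w$, as in \cite{FJPY21}. The RAIC of
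\cite[Def.~3.1]{MM24} instead bounds the Euclidean norm on a set of at most $3k$
coordinates. Splitting that set in two shows that \eqref{eq:raic} implies it, with
constants $11\sqrt2$ and $23\sqrt2$.

\subsubsection{Replacing the Update by a Finite Difference}

Define
\begin{equation}\label{eq:FQ}
  F(u)=\frac{\eta}{2m}\|Au\|_1,\qquad
  Q(x,y,w)=\frac{F(x+\delta w)-F(x)+F(y-\delta w)-F(y)}{\delta}.
\end{equation}
Theorem~\ref{thm:raic} rests on three properties of $Q$, which are proved in the
appendices.
\begin{enumerate}
\item[(a)] \emph{It dominates the update.} By \eqref{eq:scalar},
$\ip{h_A(x,y)}{w}\le Q(x,y,w)$ for every matrix $A$.
\item[(b)] \emph{It concentrates as well as the update does.} The step size makes
$\E F(u)=\|u\|$, so $\E Q\le\ip{x-y}{w}+\delta$. A row $a$ contributes to $Q$ only
if its hyperplane separates two of the four points in \eqref{eq:FQ}, which has
probability at most $\frac12\|x-y\|+\delta$. Despite the division by $\delta$, its
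contribution is at most $\frac\eta m|\ip aw|$.
\item[(c)] \emph{It is Lipschitz.} With high probability its Lipschitz constant is
$O(n/(k\delta))$. Hence it suffices to bound $Q$ on a net whose size has logarithm
$O(k\log\frac n{k\delta})$.
\end{enumerate}

\section{Proof of the Main Result---BIHT Convergence}\label{sec:proof}

\subsection{An Intermediate Result}

Thresholding and normalizing together maximize a linear function over $\K_k$. We
can therefore treat them as one step, by the standard argument for such maximizers
(compare \cite{PV13}).

\begin{lemma}\label{lem:proj}
Let $x\in\K_k$, $z\in\R^n\setminus\{0\}$ and
$u=\mathcal T_k(z)/\|\mathcal T_k(z)\|$. Then
\[
  \|u-x\|\le2\max_{w\in\K_{2k}}\ip{z-x}{w}.
\]
\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}
Take $\delta=\epsilon/625$. Then \eqref{eq:m} is exactly \eqref{eq:m-raic}, so
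\eqref{eq:raic} holds with probability at least $1-\rho$. The rest of the argument
is deterministic. Put
\[
  r_t=2^{2^{-t}}\epsilon^{1-2^{-t}}=\epsilon\,(2/\epsilon)^{2^{-t}},
\]
so that $r_0=2$, $r_t=\sqrt{\epsilon r_{t-1}}$ and $\epsilon\le r_t\le2$. We show
by induction that $\|x-\hat x^{(t)}\|\le r_t$. For $t=0$ this holds because both
vectors have unit norm.

Suppose that $y=\hat x^{(t-1)}\in\K_k$ satisfies $\|x-y\|\le r_{t-1}$. Since
$\tilde x^{(t)}-x=h_A(x,y)-(x-y)$, inequality \eqref{eq:raic} gives, for every
$w\in\K_{2k}$,
\[
  \ip{\tilde x^{(t)}-x}{w}
  \le\frac{11}{25}\sqrt{\epsilon r_{t-1}}+\frac{23}{625}\,\epsilon
  \le\frac{298}{625}\,r_t<\frac{r_t}2\le1 .
\]
Taking $w=-x$ shows that $\tilde x^{(t)}\ne0$, so $\hat x^{(t)}$ is well defined.
Lemma~\ref{lem:proj} now gives $\|x-\hat x^{(t)}\|\le r_t$, which proves the
theorem. The corollary follows because $r_t\to\epsilon$, and $r_t\le2\epsilon$ when
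$2^t\ge\log_2(2/\epsilon)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:proj}}

\begin{proof}
The restriction of $z$ to the support of $x$ has norm at most
$\|\mathcal T_k(z)\|$. By Cauchy--Schwarz,
$\ip zx\le\|\mathcal T_k(z)\|=\ip zu$. As $u$ and $x$ are unit vectors,
\[
  \tfrac12\|u-x\|^2=\ip{-x}{u-x}\le\ip{z-x}{u-x}.
\]
If $u\neq x$, divide by $\|u-x\|$ and note that $(u-x)/\|u-x\|\in\K_{2k}$. If
$u=x$, the claim holds because $\K_{2k}=-\K_{2k}$ makes the maximum nonnegative.
\end{proof}

\section{Outlook}\label{sec:outlook}

Normalized BIHT needs no more measurements, up to a constant factor, than the bound
of \cite{JLBB13} for an exhaustive search for a consistent vector. The step that
shortens the proof uses only that the update is built from subgradients of a convex
function. Other monotone quantizers share this feature, so finite differences may
also shorten the dithered and multi-bit analyses of \cite{CY24}. Our bound on the
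moment generating function uses rotation invariance, and would have to be replaced
for non-Gaussian measurements.

\appendix

\section{Proof of Theorem~\ref{thm:raic}}\label{app:raic}

Fix $\delta\in(0,\frac12]$, and let $F$ and $Q$ be as in \eqref{eq:FQ}. We need the
following bound for a single triple, which is proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Fix unit vectors $x,y,w\in\R^n$, and let $A$ be an $m\times n$ Gaussian matrix. With
probability at least $1-e^{-\delta m}$,
\begin{equation}\label{eq:conc}
  Q(x,y,w)\le\ip{x-y}{w}+\delta+11\sqrt{\delta\,(\|x-y\|+2\delta)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:raic}]
\emph{Domination.} Summing \eqref{eq:scalar} over the rows of $A$ gives
\[
  \frac\eta{2m}\ip{\sign(Au)}{Av}\le F(u+v)-F(u)\qquad\text{for all }u,v\in\R^n.
\]
Add the cases $(u,v)=(x,\delta w)$ and $(u,v)=(y,-\delta w)$, and divide by $\delta$.
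The result is
\begin{equation}\label{eq:dom}
  \ip{h_A(x,y)}{w}\le Q(x,y,w)\qquad\text{for all }x,y,w\in\R^n.
\end{equation}

\emph{The net.} Let $\tau=\delta^2k/(20n)$ and $s=\min\{2k,n\}$. Applying
Fact~\ref{fact:net} to each set of $s$ coordinates gives a $\tau$-net $\Net$ of
$\K_{2k}$ with
\[
  |\Net|\le\binom ns\Big(\frac3\tau\Big)^s\le\Big(\frac{3en}{k\tau}\Big)^{2k}
  \le\Big(\frac{13n}{k\delta}\Big)^{4k},
\]
where we used $k\le s\le2k$ and $60e<13^2$. By Lemma~\ref{lem:conc} and
\eqref{eq:m-raic}, inequality \eqref{eq:conc} holds for all triples in $\Net^3$,
except with probability at most $|\Net|^3e^{-\delta m}\le\rho/2$. By
Fact~\ref{fact:norm}, the operator norm of $A$ is at most $2\sqrt m+\sqrt n$, except
with probability at most $e^{-m/2}\le e^{-\delta m}\le\rho/2$. Assume from now on
that both bounds hold.

\emph{Leaving the net.} Since $m\ge k$ and $n\ge k$, for all $u,v\in\R^n$,
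\[
  |F(u)-F(v)|\le\frac{\eta}{2\sqrt m}\|A(u-v)\|
  \le\sqrt{\frac\pi2}\Big(2+\sqrt{\frac nm}\Big)\|u-v\|\le\frac{4n}k\|u-v\|.
\]
Given $x,y,w\in\K_{2k}$, choose $x',y',w'\in\Net$ within distance $\tau$ of them.
This moves the four arguments of $F$ in \eqref{eq:FQ} by a total of at most
$4\tau+2\delta\tau\le5\tau$. Hence
\[
  Q(x,y,w)\le Q(x',y',w')+\frac{4n}{k}\cdot\frac{5\tau}{\delta}=Q(x',y',w')+\delta.
\]
Also $\ip{x'-y'}{w'}\le\ip{x-y}{w}+4\tau$ and $\|x'-y'\|\le\|x-y\|+2\tau$, where
$4\tau\le\delta$. Combining these bounds with \eqref{eq:dom}, and with
\eqref{eq:conc} for $(x',y',w')$, we get
\[
  \ip{h_A(x,y)}{w}\le\ip{x-y}{w}+3\delta+11\sqrt{\delta\,(\|x-y\|+3\delta)}.
\]
This implies \eqref{eq:raic}, because the square root is subadditive and
$3+11\sqrt3<23$.
\end{proof}

\section{Proof of the Concentration Inequality, Lemma~\ref{lem:conc}}\label{app:conc}

\begin{proof}
We have $Q(x,y,w)=\frac\eta m\sum_{i=1}^mZ_i$, where the $Z_i$ are independent copies
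of
\[
  Z=\frac{|\ip a{x+\delta w}|-|\ip ax|+|\ip a{y-\delta w}|-|\ip ay|}{2\delta},
  \qquad a\sim\mathcal N(0,I_n).
\]

\emph{The mean.} For every $u$ we have $\frac\eta2\,\E|\ip au|=\|u\|$ and
$\|u\|-1\le\frac12(\|u\|^2-1)$. Therefore
\begin{equation}\label{eq:mean}
  \eta\,\E Z=\frac{(\|x+\delta w\|-1)+(\|y-\delta w\|-1)}{\delta}
  \le\ip{x-y}{w}+\delta .
\end{equation}

\emph{The event on which $Z$ can be nonzero.} Let $E$ be the event that the four
inner products in $Z$ do not all have the same sign. Outside $E$, the numerator of
$Z$ equals $\pm\ip a{\delta w-\delta w}=0$. The angles $\theta_{x,x+\delta w}$ and
$\theta_{y,y-\delta w}$ are at most $\arcsin\delta$, and
$\theta_{x,y}=2\arcsin(\|x-y\|/2)$. Since $\arcsin\alpha\le\pi\alpha/2$ on $[0,1]$,
Fact~\ref{fact:angle} gives
\[
  \Pr(E)\le\frac{\theta_{x,x+\delta w}+\theta_{x,y}+\theta_{y,y-\delta w}}{\pi}
  \le p,\qquad\text{where }p=\tfrac12\|x-y\|+\delta.
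\]

\emph{The size of $Z$.} Let $R$ be the length of the orthogonal projection of $a$
onto the span of $x,y,w$. By the triangle inequality, $|Z|\le|\ip aw|\le R$, and so
\[
  |Z|\le R\,\ind_E .
\]
The projection is a standard Gaussian vector in a space of dimension at most three.
The event $E$ depends only on its direction, so $E$ and $R$ are independent.
Moreover, $R\le1+R^2/4$, and $\E e^{g^2/4}=\sqrt2$ for $g\sim\mathcal N(0,1)$. Thus
$\E e^R\le2^{3/2}e<8$.

\emph{The Chernoff bound.} For $\lambda\in(0,1]$, the exponential series gives
$e^{\lambda Z}\le1+\lambda Z+\lambda^2e^R\,\ind_E$. Taking expectations,
\[
  \E e^{\lambda Z}\le1+\lambda\,\E Z+8p\lambda^2\le\exp(\lambda\,\E Z+8p\lambda^2).
\]
By Markov's inequality applied to $\exp(\lambda\sum_iZ_i)$,
\[
  \Pr\Big(\frac1m\sum_{i=1}^mZ_i>\E Z+16p\lambda\Big)\le e^{-8p\lambda^2m}.
\]
Choose $\lambda=\sqrt{\delta/(8p)}$, which is less than $1$ because $p\ge\delta$. The
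right-hand side becomes $e^{-\delta m}$, and
\[
  16\,\eta\,p\lambda=\sqrt{32\pi\,\delta\,(\|x-y\|+2\delta)}
  \le11\sqrt{\delta\,(\|x-y\|+2\delta)}.
\]
Together with \eqref{eq:mean}, this proves \eqref{eq:conc}.
\end{proof}

\end{document}
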